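# Counting from Gibbs samples with one covariance identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolmogorov proved that a ratio $Q=e^q$ of Gibbs partition functions, with energies in $\{0\}\cup[1,n]$, can be estimated to relative error $\varepsilon$ from $O(q\ln n\cdot\varepsilon^{-2})$ samples on average, without prior knowledge of $q$. We give a self-contained proof of about one page. We run the Tootsie Pop Algorithm and integrate the sampled energy along the run, instead of counting its steps. The integral is an unbiased estimator of $q$, costs $q+1$ samples on average, and has variance at most $2\ln n+4$, however large $q$ is. Averaging independent runs proves the theorem, with better constants.

## 1. Introduction

Let $\Omega$ be a finite set and let $H:\Omega\to\{0\}\cup[1,n]$, where $n>1$ is known. Put $c_x=|H^{-1}(x)|$ and

$$
Z(t)=\sum_x c_xe^{-tx},\qquad \mu_t(x)=\frac{c_xe^{-tx}}{Z(t)} .
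$$

Thus $\mu_t$ is the law of the energy of a Gibbs sample at inverse temperature $t$. We are given $a<b$ and an oracle that returns an independent draw from $\mu_t$ for any requested $t\in[a,b]$. The task is to estimate

$$
Q=Z(a)/Z(b),\qquad q=\ln Q .
$$

We allow $b=\infty$ when $Z(\infty)=c_0>0$. No bound on $q$ is given. As in [9], asymptotic statements assume $q=\Omega(1)$, $n=1+\Omega(1)$ and $\varepsilon=O(1)$.

### Previous results

Štefankovič, Vempala and Vigoda [11] solved the problem with $O(q(\ln q+\ln n)^5\varepsilon^{-2})$ calls on average. The Tootsie Pop Algorithm (TPA) of Huber and Schott [7] is much simpler. However, it estimates $q$ by a Poisson count of variance $q$, so it needs about $q^2\varepsilon^{-2}$ calls.

Huber [6] used TPA to build a cooling schedule and then applied a "paired product estimator" to it, obtaining $O(q\ln n\,(\ln q+\ln\ln n+\varepsilon^{-2}))$ calls. Kolmogorov [9] improved this to $O(q\ln n\cdot\varepsilon^{-2})$. I know of two routes to this bound.

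* **Random schedules.** Kolmogorov thins a Poisson process to obtain a schedule. He bounds its curvature by treating small, large, steep, flat and crossing intervals separately, and then applies the paired product estimator. The argument is extended and streamlined in [3, 4, 5]. Each version needs a schedule construction, a curvature bound and an analysis of the estimator.

* **A fixed schedule.** The simplest previous proof I know is by Guo, Liu, Yang, Yin and Zhang [2]. They prove three lemmas about an arithmetic-then-geometric schedule, bounding its length, its widths and the growth of its steps. They then telescope the second moment of a product estimator, treating the last interval separately. Their algorithm is non-adaptive, but it takes an upper bound on $q$ as input, and its cost is proportional to that bound. To recover Kolmogorov's statement, one must first estimate $q$.

### What is new

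Set $\ell=\ln(1+\varepsilon)$ and

$$
L=\begin{cases}\ln n&\text{if $H$ is known to take values in }[1,n],\\ 2+\ln n&\text{in general.}\end{cases}
$$

Consider the following procedure, with the conventions $\eta/0=\infty$ and $0\cdot\infty=0$.

> **One run.** Start with $t=a$ and $W=0$. While $t<b$:
>
> 1. Draw $x\sim\mu_t$ and an independent exponential variable $\eta$ of mean 1.
> 2. Put $t'=\min\{t+\eta/x,\ b\}$.
> 3. Add $x\,(t'-t)$ to $W$, and set $t=t'$.
>
> Return $W$.

**Theorem 1.** *Let $\varepsilon>0$, and let $\overline W$ be the average of $R=\lceil 8L/\ell^2\rceil$ independent runs. With probability at least $3/4$,*

$$
\frac{Q}{1+\varepsilon}<e^{\overline W}<(1+\varepsilon)\,Q .
$$

*The expected number of oracle calls is exactly $R(q+1)=O(q\ln n\cdot\varepsilon^{-2})$.*

This is the main result of [9], with the same hypotheses, inputs and guarantee, obtained with a different estimator. Section 3 checks it against the explicit constants of [9].

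The temperatures visited in a run are exactly those of TPA. To my knowledge, the output $W$, the covariance formula in Lemma 2 and the variance bound in Lemma 3 are new. They replace both the analysis of a schedule and the analysis of a product estimator. The proof uses no result from the papers above, not even the Poisson property of TPA. Like Kolmogorov's algorithm, and unlike that of [2], the algorithm is adaptive. The lower bounds in [2, 9] are separate results and are not treated here.

Besides TPA, three older ideas appear in the proof:

* Writing $q$ as the integral of the mean energy is thermodynamic integration [1, 8].
* Keeping Gibbs marginals by resampling at an energy-dependent rate is familiar from particle methods; see [10].
* Charging variance to the decrease of the logarithm of the mean energy comes from [6, 9, 11].

## 2. Proof of Theorem 1

Let $h(t)$ and $v(t)$ be the mean and variance of $\mu_t$. Differentiating the finite sum $Z$ gives

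$$
(\ln Z)'=-h,\qquad (1/Z)'=h/Z,\qquad h'=-v. \tag{1}
$$

In particular, $Z$ and $h$ are nonincreasing.

Think of $t$ as time. Sample $x_i$ is drawn at time $t_i$ and stays *alive* until $t_{i+1}=t_i+\eta_i/x_i$, where $t_0=a$. For $a\le t<b$, let $X_t$ be the sample alive at time $t$. That is, $X_t=x_i$ for $t_i\le t<t_{i+1}$. Then

$$
W=\int_a^b X_t\,dt .
$$

**Lemma 2.** *A run terminates almost surely. For $a\le s\le t<b$, we have $X_t\sim\mu_t$ and*

$$
\operatorname{Cov}(X_s,X_t)=\frac{Z(t)}{Z(s)}\,v(t).
$$

*Proof.* Condition on all steps before step $i$, and suppose $t_i\le t$. Then

$$
\Pr(x_i=x,\ t_{i+1}>t)=\mu_{t_i}(x)\,e^{-(t-t_i)x}=\frac{Z(t)}{Z(t_i)}\,\mu_t(x). \tag{2}
$$

So sample $i$ survives to time $t$ with probability $Z(t)/Z(t_i)$. Given that it survives, its law is $\mu_t$, whatever the earlier steps were. Letting $t\uparrow b$ shows that each step is the last with conditional probability at least $1/Q$, so the run terminates.

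Let $D_t=(x_0,t_1,\dots,x_{i-1},t_i)$ be the record of the steps completed by time $t$, where $i$ is the index of the sample alive at $t$. We have just shown that the conditional law of $X_t$ given $D_t$ is $\mu_t$. Hence $X_t\sim\mu_t$, and $X_t$ is independent of $D_t$.

Let $A$ be the event that the sample alive at $s$ is still alive at $t$. By (2), a sample drawn at any time $t_i\le s$ that survives to $s$ goes on to survive to $t$ with probability $Z(t)/Z(s)$. Therefore $\Pr(A)=Z(t)/Z(s)$. Now write

$$
X_s=\mathbf 1_A\,X_t+\mathbf 1_{A^c}\,X_s .
$$

Both $\mathbf 1_A$ and $\mathbf 1_{A^c}X_s$ are functions of $D_t$, so they are independent of $X_t$. Multiplying by $X_t-h(t)$ and taking expectations gives $\operatorname{Cov}(X_s,X_t)=\Pr(A)\,v(t)$. ∎

**Lemma 3.** *A run makes $q+1$ oracle calls on average. Its output satisfies $\mathbb EW=q$ and $\operatorname{Var}W\le 2L$.*

*Proof.* All integrands below are nonnegative, so integrals and expectations may be interchanged.

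*Mean.* By Lemma 2 and (1), $\mathbb EW=\int_a^b h(t)\,dt=q$.

*Cost.* Put $u=(b-t_i)x_i$. Step $i$ adds $\min\{\eta_i,u\}$ to $W$, and it is followed by another step exactly when $\eta_i<u$. Given $u$,

$$
\mathbb E\min\{\eta_i,u\}=1-e^{-u}=\Pr(\eta_i<u).
$$

Summing over the steps shows that the expected number of calls after the first is $\mathbb EW=q$.

*Variance.* By Lemma 2,

$$
\tfrac12\operatorname{Var}W=\iint_{a<s<t<b}\frac{Z(t)}{Z(s)}\,v(t)\,ds\,dt. \tag{3}
$$

Let $p(s)=\mu_s(0)=c_0/Z(s)$. Nonzero energies are at least 1, so $h(s)+p(s)\ge1$. Also $h(s)\ge h(t)$ for $s<t$. These two facts give

$$
1\le\frac{h(s)}{\max\{1,h(t)\}}+p(s).
$$

Multiply the integrand of (3) by the right-hand side, and use $Z(t)/Z(s)\le1$ in the second term:

$$
\tfrac12\operatorname{Var}W\le
\int_a^b\frac{v(t)}{\max\{1,h(t)\}}\left[Z(t)\int_a^t\frac{h(s)}{Z(s)}\,ds\right]dt
+\int_a^b p(s)\left[\int_s^b v(t)\,dt\right]ds .
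$$

By (1), the first bracket equals $1-Z(t)/Z(a)\le1$, the second is at most $h(s)$, and $ph=p'$. Substituting $y=h(t)$ in the first integral, we get

$$
\tfrac12\operatorname{Var}W\le\int_{h(b)}^{h(a)}\frac{dy}{\max\{1,y\}}+p(b)-p(a).
$$

Since $0\le h\le n$, this is at most $(1+\ln n)+1$. If $H$ takes values in $[1,n]$, then $h\ge1$ and $p=0$, so it is at most $\ln n$. ∎

*Proof of Theorem 1.* By Lemma 3, the expected number of calls is $R(q+1)$. By Chebyshev's inequality,

$$
\Pr\big(|\overline W-q|\ge\ell\big)\le\frac{2L}{R\,\ell^2}\le\frac14 . \qquad ∎
$$

## 3. Complements

The proof is complete. This section shows that the finer quantitative claims of [9] also carry over.

### Explicit constants

Theorems 5 and 7 of [9] (arXiv numbering) state an expected cost of

$$
K=mq(r+d)+2r+1 .
$$

Here $r$, $d$ and $md$ are positive integers. In both theorems, the condition on these parameters implies

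$$
m\ge\frac{\tau_\rho(d)\,L}{2\ln(1+\frac12\gamma r\tilde\varepsilon^{\,2})},
\qquad
\tau_\rho(d)=\min_{\tau\ge0}\left[\tau+\frac{\Gamma(d+2,\tau d)}{(1-\rho)\,d\cdot d!}\right], \tag{4}
$$

where $0<\gamma<\frac14$, $\rho=\frac{0.75}{1-\gamma}$, $\tilde\varepsilon=1-e^{-\ell/2}\le\ell/2$, and $\Gamma$ is the upper incomplete gamma function.

*For $q\ge1$, our cost $R(q+1)$ is less than $K$ for every admissible choice of parameters.*

To see this, let $G$ be a gamma variable with shape $d+1$ and rate $d$. The bracket in (4) equals $\tau+\mathbb E[G\mathbf 1_{G>\tau}]/(1-\rho)$, which is at least $\mathbb EG>1$. The denominator in the bound on $m$ is at most $\gamma r\tilde\varepsilon^{\,2}\le r\ell^2/16$. Hence $mr\ge16L/\ell^2$, and

$$
R(q+1)\le\left(\tfrac12mr+1\right)(q+1)\le mrq+q+1<K .
$$

For large $q$ and $n$ and small $\varepsilon$, the parameters recommended in [9] give about $28.8\,q\ln n\cdot\varepsilon^{-2}$ calls. Theorem 1 gives about $8\,q\ln n\cdot\varepsilon^{-2}$.

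### Small $q$

One extra call handles arbitrarily small $q$. Dropping the factor $Z(t)/Z(s)\le1$ from (3) gives the additional bound $\operatorname{Var}W\le2q$.

Perform a single trial step from $a$. By (2), it reaches $b$ with probability $e^{-q}$. If it does, average $R_0=\lceil16/\ell^2\rceil$ fresh runs. Otherwise, average $R_1=\lceil10L/\ell^2\rceil$ fresh runs. By Chebyshev's inequality, the failure probability is at most

$$
e^{-q}\,\frac{2q}{16}+\frac{2L}{10L}\le\frac1{8e}+\frac15<\frac14 .
$$

The expected number of calls is

$$
1+(q+1)\big(e^{-q}R_0+(1-e^{-q})R_1\big)\le1+R_0+2qR_1 .
$$

The parameters recommended in [9] satisfy $d=64$, $m\ge3.6L$ and $r\ge8/\ell^2$. For $n\ge2$, they give $R_0\le2r$ and $2R_1\le m(r+d)$. So this variant costs at most the corresponding $K$ for every $q>0$.

### Approximate oracles

Let $N$ be the total number of calls made with the exact oracle. Suppose that each call instead returns a sample within total variation distance $\delta$ of $\mu_t$. Couple the exact and approximate executions until their samples first differ.

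The first difference occurs at call $j$ with probability at most $\delta\Pr(N\ge j)$. Summing over $j$, the success probability drops by at most $\delta\,\mathbb EN$. Thus $\delta=\kappa/(R(q+1))$ gives success probability at least $3/4-\kappa$ in Theorem 1. This recovers the tolerance of order $\varepsilon^2/(q\ln n)$ in [9, Theorem 8].

### A weaker hypothesis

The proof used $H\le n$ only through $h(a)\le n$. Theorem 1 therefore holds whenever the energies lie in $\{0\}\cup[1,\infty)$ and the mean energy at $a$ is at most $n$. This is the hypothesis used in [2, 5].
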